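\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\hG}{\widehat G}
\newcommand{\eps}{\varepsilon}
\newcommand{\Trel}{T_{\mathrm{rel}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\wcol}{wcol}

\title{Optimal Relaxation Time for Edge Colorings of Planar and Other Sparse Graphs with One Spare Color}
\author{Claude}
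\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Glauber dynamics on the proper $q$-edge colorings of a graph with $n$ vertices and maximum degree $\Delta$. Carlson, Chen, Feng and Vigoda proved that on trees its relaxation time is $O_{\Delta,q}(n)$ when $q\ge\Delta+2$. General graphs need $2\Delta$ colors even for ergodicity. We show that one spare color suffices well beyond trees. For every planar graph and every $q\ge\max\{\Delta+1,q_0\}$, where $q_0$ is an absolute constant, the relaxation time is $O(n+\Delta n/(q-\Delta)^2)$. The same holds in every class of bounded weak $2$-coloring number, and so in every proper minor-closed class. We determine the relaxation time of each individual graph up to a factor depending only on the class. The statement is false if one assumes only bounded degeneracy. The proof combines a martingale decomposition along a suitable vertex order with canonical paths that rotate Vizing fans of many different lengths.
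\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a simple graph with $n$ vertices, $m\ge1$ edges and maximum degree $\Delta$. Let $\Omega$ be the set of proper edge colorings of $G$ with colors in $[q]=\{1,\dots,q\}$, and let $\mu$ be uniform on $\Omega$. A step of the (heat-bath) \emph{Glauber dynamics} picks a uniformly random edge and gives it a uniformly random color among those absent from the adjacent edges. The \emph{Metropolis} version proposes a uniformly random color of $[q]$ and rejects it if it is blocked. Both chains are symmetric and have nonnegative spectrum. The \emph{relaxation time} $\Trel$ is the reciprocal of the spectral gap.

For general graphs, ergodicity requires $q\ge2\Delta$, and rapid mixing is now known throughout that range. Following Wang, Zhang and Zhang~\cite{WZZ}, Haqi~\cite{Haqi} proved $O_\Delta(m\log m)$ mixing for $q\ge2\Delta+3$. Mizgerd's theorem on vertex colorings~\cite{Miz}, applied to the line graph, gives $\Trel\le m\Delta^{O(1)}$ for $q\ge2\Delta$.

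Trees need far fewer colors. Delcourt, Heinrich and Perarnau~\cite{DHP} proved polynomial mixing for $q\ge\Delta+1$. The main theorem of Carlson, Chen, Feng and Vigoda~\cite{CCFV} is that $\Trel=O_{\Delta,q}(n)$ on every tree when $q\ge\Delta+2$. H.~Wang~\cite{Wang} recently strengthened this to $O_{\Delta,q}(n\log n)$ mixing, again for trees with $q\ge\Delta+2$. These proofs use the conditional independence of subtrees.

We remove the restriction to trees, lower the number of colors to $\Delta+1$, and find the correct dependence on the degrees and on $q$. Our hypothesis is a standard measure of sparsity~\cite{KY}. Given a linear order on $V$, a vertex $u$ is \emph{weakly reachable} from $v$ if $u$ is the smallest vertex on some path from $v$ to $u$ with at most two edges. The \emph{weak $2$-coloring number} $\wcol_2(G)$ is the least $k$ such that, in some order, at most $k$ vertices are weakly reachable from each vertex. It is at most $3$ for forests and at most $30$ for planar graphs~\cite{HOQRS}. It is bounded on every class of bounded expansion~\cite{Zhu}, for example on graphs of bounded treewidth and on graphs excluding a fixed minor or topological minor.

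Write $s_v=q-\deg_G(v)$ and $\theta=\min_{uv\in E}s_us_v$.

\begin{theorem}\label{thm:main}
For every $k$ there is $q_0(k)$ such that the following holds. If $\wcol_2(G)\le k$ and $q\ge\max\{\Delta+1,q_0(k)\}$, then the Glauber dynamics for $q$-edge colorings of $G$ is ergodic and
\[
\Trel=\Theta_k\Big(m\Big(1+\frac q\theta\Big)\Big).
\]
In particular, $\Trel=O_k\big(n+\Delta n/(q-\Delta)^2\big)$. The Metropolis version has relaxation time $\Theta_k(mq^2/\theta)$. The implied constants depend only on $k$.
\end{theorem}

Thus $\Delta+1$ colors give relaxation time $O(\Delta n)$ on all planar graphs of large maximum degree, and $\Delta+O(1)$ colors give it on all planar graphs. The order $\Delta n$ was conjectured for regular trees in~\cite{CCFV}. The upper bound comes from approximate tensorization of variance with a separate constant for each edge.

\begin{theorem}\label{thm:AT}
Under the hypotheses of Theorem~\ref{thm:main}, every $f:\Omega\to\mathbb R$ satisfies
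\[
\Var_\mu f\le C(k)\sum_{e=uv\in E}\Big(1+\frac q{s_us_v}\Big)\,\mu[\Var_e f],
\]
where $\Var_e$ is the variance conditional on the colors of all edges other than $e$.
\end{theorem}

One might hope to replace $\wcol_2$ by the degeneracy. This is impossible, even with any fixed number of spare colors.

\begin{theorem}\label{thm:frozen}
For all $\Delta\ge j\ge2$ there is a $j$-degenerate graph of maximum degree $\Delta$ on which the Glauber dynamics with $q=\Delta+j-1$ colors is not ergodic.
\end{theorem}

Theorem~\ref{thm:main} has two limitations. First, our $q_0(k)$ is very large. Some lower bound on $q$ is necessary, because three colors on a path give $\Trel=\Omega(n^3)$~\cite{DGJ}. For trees with $q\ge\Delta+2$, the finitely many omitted values of $q$ are covered by~\cite{CCFV}. Second, for the mixing time we obtain only the standard consequence $O(\Trel\,m\log q)$. This is polynomial, but on trees with fixed $q\ge\Delta+2$ the bound of~\cite{Wang} is better.

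Here is the idea of the proof. Conditioning on an arbitrary set of edges can freeze the chain, so we condition only on the edges meeting an initial segment of a carefully chosen vertex order. Under such a conditioning, the colors at the next vertex form an almost uniform permutation, and the missing colors at later vertices are almost independent. This bounds the variance by the energy of moves on partially revealed colorings. To perform such a move in the full coloring, a color must first be freed at a later vertex. We free it by rotating a Vizing fan. Averaging over fans of length up to about $2M$ leaves an error that is an $O(1/\log M)$ fraction of the energy being bounded, so it can be absorbed.

Section~\ref{sec:overview} reduces the upper bounds to three inequalities, which are proved in Sections~\ref{sec:stars}--\ref{sec:fans}. Appendix~\ref{app:lower} contains the lower bounds and the proof of Theorem~\ref{thm:frozen}. Appendix~\ref{app:flat} treats a single star.

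\paragraph{Related works}
The plan of making the coefficient of the deepest level small and then absorbing it comes from the root-tensorization argument of~\cite{CCFV}; see also~\cite{MSW}. Enlarging a tree without changing the marginal law is used in~\cite{DHP,CCFV}. The martingale method for spectral gaps is due to Lu and Yau~\cite{LY}, and fans are due to Vizing~\cite{Viz}. The small spectral radius of sparse graphs was exploited for vertex colorings in~\cite{Hayes,HVV}. Transposition walks on permutations with forbidden positions are studied in~\cite{DGH,Smith}; we prove the version that we need. For nonlocal Kempe moves on edge colorings, see~\cite{Cranston} for connectivity on planar graphs and~\cite{WYZ} for optimal mixing on trees.

\section{Preliminaries}

We use the Euclidean norm for vectors and the spectral norm for matrices. Inequalities between matrices are entrywise. Recall that $0\le X\le Y$ implies $\|X\|\le\|Y\|$.

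\subsection{Markov chain fundamentals}

For $\sigma\in\Omega$, let $H_v$ be the set of $s_v$ colors missing at $v$. For $e=uv$ let
\[
\mathcal E_e(\sigma)=\sum_{c\in H_u\cap H_v}\big(f(\sigma^{e\leftarrow c})-f(\sigma)\big)^2 .
\]
The Dirichlet forms of the heat-bath and Metropolis chains are, respectively,
\begin{equation}\label{eq:forms}
\frac1m\sum_e\mu[\Var_ef]=\frac1{2m}\sum_{e=uv}\mu\Big[\frac{\mathcal E_e}{1+|H_u\cap H_v|}\Big]
\qquad\text{and}\qquad
\frac1{2mq}\sum_e\mu[\mathcal E_e].
\end{equation}
In each case $\Trel$ is the supremum, over nonconstant $f$, of $\Var_\mu f$ divided by the Dirichlet form.

\subsection{Holes and flips}

Attach $s_v-1$ new pendant edges to each $v\in V$, and call the resulting graph $\hG$. We call the new edges \emph{padding edges} and the new vertices \emph{leaves}. The original vertices are \emph{inner}; they have degree $q-1$ in $\hG$.

A \emph{state} is a proper $q$-edge coloring $\sigma$ of $\hG$ together with a color $y_v$ missing at $v$, for every vertex $v$. We call $y_v$ the \emph{hole} at $v$. It is determined by $\sigma$ when $v$ is inner. Let $\PP$ and $\E$ refer to a uniformly random state. Its restriction to $G$ has law $\mu$. Given this restriction, the inner holes are independent and $y_v$ is uniform on $H_v$. The sets $H_v$ always refer to $G$, and we regard $f$ as a function of the state.

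If $y_u=y_v$, we may \emph{flip} the edge $uv$: it takes the color of the common hole, and its old color becomes the hole at both ends. A flip is an involution. Let $\nabla_ef$ be the resulting change in $f$, and set $\nabla_ef=0$ when $e$ cannot be flipped. Define
\[
\vartheta_{uv}=1+\frac{|H_u\cap H_v|}{1+s_us_v/q}\quad(uv\in E),
\]
and let $\vartheta_e=1$ on padding edges. Flipping a padding edge does not change $f$, so
\begin{equation}\label{eq:D}
\cD:=\sum_e\E\big[(\nabla_ef)^2/\vartheta_e\big]=\sum_{e=uv\in E}\frac{\mu[\mathcal E_e/\vartheta_e]}{s_us_v}.
\end{equation}

\subsection{Flat distributions on a star}

\begin{definition}
Consider bijections $\pi$ from $N$ \emph{slots} to $N$ colors. Some slot--color pairs are \emph{forbidden}, and $\pi$ is \emph{legal} if it uses none of them. A distribution $\nu$ whose support is the set of legal bijections is \emph{$\kappa$-flat} if
\begin{itemize}
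\item each slot and each color lies in at most $\kappa$ forbidden pairs, and
\item $\nu(\pi')\le(1+\kappa/N)\nu(\pi)$ whenever legal $\pi,\pi'$ differ by a transposition.
\end{itemize}
\end{definition}

Conditioning on the color of one slot gives a $\kappa$-flat distribution on $N-1$ slots. A nonnegative vector $\mathbf h=(h_z)$ is a \emph{Lipschitz vector} for a function $h$ if $|h(\pi)-h(\pi')|\le\sum_{z:\pi_z\ne\pi'_z}h_z$ for all legal $\pi,\pi'$. Write $\pi^{zz'}$ for $\pi$ with slots $z,z'$ transposed, and let
\[
D_{zz'}(g)=\nu\big[(g(\pi^{zz'})-g(\pi))^2\,;\ \pi^{zz'}\text{ is legal}\big].
\]

\begin{lemma}\label{lem:flat}
Let $\nu$ be $\kappa$-flat with $N\ge N_0(\kappa)$. The following hold, with constants depending only on $\kappa$.
\begin{enumerate}
\item[(a)] $\nu(\pi_z=c)=(1+O(1/N))/N$ for each allowed pair $(z,c)$.
\item[(b)] If $h$ has Lipschitz vector $\mathbf h$, then $|\nu[h\mid\pi_z=c]-\nu[h]|\le h_z+\frac CN\sum_{z'}h_{z'}$.
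\item[(c)] Let $Z$ be an ordered set of slots. There is a matrix $P\ge0$ indexed by $Z$, depending only on $\kappa$ and $|Z|$, such that $\|P\|\le C$ and $|\Cov(h,h')|\le\langle P\mathbf h,P\mathbf h'\rangle$ whenever $h,h'$ have Lipschitz vectors supported on $Z$. Also, for every function $g$ there is a vector $\mathbf a\ge0$ indexed by $Z$, with $\|\mathbf a\|^2\le C\Var g$, such that $|\Cov(g,h)|\le\langle\mathbf a,\mathbf h\rangle$ for all such $h$.
\item[(d)] If the slot $*$ has no forbidden color, then every $g$ satisfies
\[
\Var g+N\Var\big(\nu[g\mid\pi_*]\big)\le C\sum_{z\neq *}D_{*z}(g).
\]
\end{enumerate}
\end{lemma}

\section{Relaxation time analysis}\label{sec:overview}

All of our upper bounds follow from one inequality.

\begin{theorem}\label{thm:poincare}
Under the hypotheses of Theorem~\ref{thm:main}, $\Var_\mu f\le C(k)\,q\,\cD$ for every $f$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:AT} and the upper bounds in Theorem~\ref{thm:main}]
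Compare \eqref{eq:forms} with \eqref{eq:D}. For the heat-bath chain use $\vartheta_{uv}\ge(1+|H_u\cap H_v|)/(1+s_us_v/q)$. For the Metropolis chain use $\vartheta_{uv}\ge1$. A positive spectral gap implies ergodicity. Finally, $m\le kn$ and $q/\theta\le q/(q-\Delta)^2\le1+\Delta/(q-\Delta)^2$.
\end{proof}

The proof of Theorem~\ref{thm:poincare} has an integer parameter $M\ge2$, which is chosen last as a function of $k$. Until then, $C$ and $O(\cdot)$ may depend on $k$ and $M$, and $q$ is assumed large in terms of $k$ and $M$. The constants named $K$ and $C_0$ depend on $k$ alone.

\subsection{The vertex order}

Given an order on the vertices of $\hG$, the earlier neighbors of $v$ are its \emph{parents}. The later ones form its set $\ch(v)$ of \emph{children}. A \emph{suffix} is a final segment $U$ of the order. A set $X\subseteq U$ is \emph{matchable} if its vertices can be assigned distinct neighbors outside $U$. Let $A$ be the adjacency matrix of $\hG$.

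\begin{lemma}\label{lem:order}
There are $K=K(k)$ and an order such that $\|A\|\le K\sqrt q$ and:
\begin{enumerate}
\item[(a)] every vertex has at most $K$ parents;
\item[(b)] if $U$ is a suffix, $x\in U$ and $X\subseteq U$ is matchable, then $x$ has at most $K$ neighbors in $X$;
\item[(c)] in the setting of (b), $\sum_{\ell\ge1}(2/q)^\ell p_\ell\le K/q$, where $p_\ell$ counts the $\ell$-edge paths from $x$ to $X$ in $\hG[U]$.
\end{enumerate}
\end{lemma}

Fix this order. Let $\cF_v$ be generated by the holes at vertices $x\le v$ and the colors of all edges meeting those vertices. Define $\cF_{v-}$ in the same way with $x<v$, and let $\cF_v^\circ$ be generated by $\cF_{v-}$ and $y_v$. Write $f_v,f_{v-},f_v^\circ$ for the corresponding conditional expectations of $f$. Set
\[
\cV=\Var f=\sum_v\E(f_v-f_{v-})^2,\qquad \cB=\sum_v\E(f_v^\circ-f_{v-})^2 .
\]
Thus $\cB$ is the part of the variance contributed by revealing holes.

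\subsection{Proof overview for Theorem~\ref{thm:poincare}}

Let $v$ be a parent of $u$, and let $\omega$ be an atom of $\cF_v$ or of $\cF_{u-}$. Suppose $y_v$ appears on no revealed edge at $u$. Exchanging $\sigma(vu)$ and $y_v$ then gives another atom $\omega'$, the \emph{partner} of $\omega$. (It is nonempty by Lemma~\ref{lem:kempe} below.) For a function $g$ of the atom, put $\delta_{vu}g(\omega)=g(\omega')-g(\omega)$. Put $\delta_{vu}g(\omega)=0$ if $\omega$ has no partner. Define
\[
\cA=\sum_v\sum_{u\in\ch(v)}\E(\delta_{vu}f_v)^2,\qquad
\cA'=\sum_v\sum_{u\in\ch(v)}\E(\delta_{vu}f_{u-})^2 .
\]
These measure the same moves, just after $v$ is revealed and just before $u$ is revealed.

\begin{lemma}\label{lem:one}
There is $C_0=C_0(k)$ such that $\cV+q\cB\le C_0\cA$.
\end{lemma}

\begin{lemma}\label{lem:two}
$\cA\le6\cA'+C\cV/q$.
\end{lemma}

\begin{lemma}\label{lem:three}
Let $\eta=\sum_{i=2}^M1/i$. Then $\displaystyle\cA'\le\frac{100K^2}{\eta}\,q\cB+Cq\cD+C\cV/q$.
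\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:poincare}]
Choose $M$ so that $\eta\ge1200K^2C_0$. For large $q$, Lemmas~\ref{lem:two} and~\ref{lem:three} give
\[
\cA\le Cq\cD+\frac{\cV+q\cB}{2C_0}.
\]
By Lemma~\ref{lem:one} the last term is at most $\cA/2$. Hence $\cV\le C_0\cA\le2C_0Cq\cD$.
\end{proof}

\section{Conditional laws of stars: Proof of Lemmas~\ref{lem:order} and~\ref{lem:one}}\label{sec:stars}

\subsection{Constructing the order}

\begin{proof}[Proof of Lemma~\ref{lem:order}]
Placing the leaves last shows that $\wcol_2(\hG)\le k':=k+1$. Let $\prec$ be an order witnessing this. Orienting edges by $\prec$ gives $A=B+B^{\mathsf T}$, where $B\ge0$ has row sums at most $k'$ and column sums at most $q$. Hence $\|A\|\le2\sqrt{k'q}$. For $q\ge64k'$ it follows that
\[
\Psi=\sum_{\ell\ge3}(2/q)^\ell A^{\ell+1}\qquad\text{satisfies}\qquad\|\Psi\|\le256k'^2/q .
\]
Let $R$ be a nonempty set of vertices. For $x\in R$, let $\alpha_R(x)$ be the largest number of paths $x,w,v$, with $w\notin R$ and $v\in R$, that are pairwise disjoint apart from $x$. If the $\prec$-smallest vertex of such a path is $w$ or $v$, then it is weakly reachable from $x$. Otherwise $x$ is weakly reachable from $v$. So $\sum_{x\in R}\alpha_R(x)\le2k'|R|$. Also $\sum_{x\in R}\deg_R(x)\le2k'|R|$. By averaging, some $x\in R$ satisfies
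\[
\deg_R(x)+\alpha_R(x)+q\sum_{v\in R}\Psi(x,v)\le K_1:=4k'+256k'^2 .
\]
Start with $R=V(\hG)$, place such an $x$ last in $R$, remove it, and repeat. Each vertex then has at most $K_1$ parents.

Let $U,x,X$ be as in (b), and let $R$ consist of $x$ and all earlier vertices. Each child of $x$ in $X$, followed by its assigned neighbor outside $U$, gives one of a disjoint family of paths as above. Thus $x$ has at most $2K_1$ neighbors in $X$. This holds at every vertex of $U$, so $p_1\le2K_1$ and $p_2\le2K_1q$. For $\ell\ge3$, appending the assigned neighbor to a path shows $p_\ell\le\sum_{v\in R}A^{\ell+1}(x,v)$. The sum in (c) is therefore at most $13K_1/q$. Take $K=13K_1$.
\end{proof}

\subsection{Admissible pins}

A \emph{pin} is a pair $(w,c)$; it forbids the color $c$ on the remaining edges at the vertex $w$. For a set $F$ of pins on a suffix $U$, let $F_w=\{c:(w,c)\in F\}$. Let $Z_U(F)$ count the proper edge colorings of $\hG[U]$ that respect $F$, and let $\PP_{U,F}$ be uniform on them. We write $+$ for adding pins.

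A color is \emph{free} at $w$ if it is neither in $F_w$ nor on an edge of $\hG[U]$ at $w$. The number of free colors at $w$ does not depend on the coloring. When this number is positive, let $y_w$ be an independent uniformly chosen free color. Conditioning on $y_w=c$ then has the same effect on the coloring, and on the other holes, as adding the pin $(w,c)$.

\begin{definition}
A set $F$ of pins on $U$ is \emph{$r$-admissible} if:
\begin{itemize}
\item for each $w$, $|F_w|$ is at most one more than the number of neighbors of $w$ outside $U$;
\item for each color $c$, the set $\{w:c\in F_w\}$ becomes matchable after deleting at most $r$ vertices.
\end{itemize}
\end{definition}

Subsets of $r$-admissible sets are $r$-admissible. Given $\cF_{v-}$, the unrevealed part of the state has law $\PP_{U,F}$, where $U$ starts at $v$ and $F$ records the revealed colors at vertices of $U$. This $F$ is $0$-admissible, because each color class is a matching.

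Let $v$ be the first vertex of $U$, and let $U'=U\setminus\{v\}$. The \emph{star} at $v$ is a bijection $\pi$ onto $[q]\setminus F_v$. It has one slot for each child $w$, with $\pi_w=\sigma(vw)$. Its other slots hold the free colors in uniformly random order. The first of these, if there is one, is called $*$ and holds $y_v$. The forbidden pairs are the pins of $F$ at children of $v$. Write $F+\pi$ for the pins of $F$ on $U'$ together with the pins $(w,\pi_w)$, $w\in\ch(v)$. A legal $\pi$ has probability proportional to $Z_{U'}(F+\pi)$. If $F$ is $r$-admissible then so is $F+\pi$, since each color gains at most one pin, whose vertex can be assigned to $v$.

Call $x\in U$ \emph{$(a,b)$-blocked} if a path with at least one edge, colored alternately with $a$ and $b$, joins $x$ to a vertex $w$ with $F_w\cap\{a,b\}\ne\emptyset$.

\begin{lemma}\label{lem:kempe}
For each $r$ there are $\kappa=\kappa(k,r)$ and $\beta=\beta(k,r)$ such that, for $q$ large in terms of $k$ and $r$, every $r$-admissible $F$ on a nonempty suffix $U$ has the following properties.
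\begin{enumerate}
\item[(a)] $Z_U(F)>0$, and the law of the star at the first vertex is $\kappa$-flat.
\item[(b)] A given $\ell$-edge path in $\hG[U]$ receives prescribed colors with probability at most $(2/q)^\ell$.
\item[(c)] For all $x$ and $a\ne b$, the vertex $x$ is $(a,b)$-blocked with probability at most $\beta/q$.
\end{enumerate}
\end{lemma}

\begin{proof}
First, (b) implies (c) by a union bound, with $\beta$ depending only on $K$ and $r$. Paths to the two matchable sets are handled by Lemma~\ref{lem:order}(c). Each of the at most $2r$ remaining endpoints $w$ has $\sum_{\ell\ge1}(2/q)^\ell A^\ell(x,w)\le(2+8K^2)/q$. Fix this $\beta$, and let $\kappa=\max\{4\beta,K+r+1\}$.

Now induct on $|U|$, the empty suffix having one coloring. Each slot at the first vertex $v$ forbids at most $K+1$ colors. Each color is forbidden in at most $K+r$ slots, by Lemma~\ref{lem:order}(b). There are between $q-K-1$ and $q$ slots, so Hall's theorem gives a legal $\pi$. Thus $Z_U(F)>0$ by induction.

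Let legal $\pi,\pi'$ differ by exchanging colors $a$ and $b$. Take a coloring with star $\pi$, and exchange $a$ and $b$ on the $(a,b)$-colored component of $v$, which is a path or a cycle. This operation is injective and gives a proper coloring that agrees with $\pi'$. A pin can be violated only at an endpoint of the path. There is no violation at $v$, or at an endpoint reached from $v$ in one step, because $\pi'$ is legal. A violation therefore requires one of two specified children to be $(a,b)$-blocked in $(U',F+\pi)$. By induction,
\[
Z_{U'}(F+\pi')\ge(1-2\beta/q)\,Z_{U'}(F+\pi).
\]
This proves (a). For (b), reveal the stars in order. Each is conditionally $\kappa$-flat and contains at most two edges of the path. By Lemma~\ref{lem:flat}(a), each edge of the path takes its prescribed color with conditional probability at most $2/q$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:one}]
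Given $\cF_{v-}$, the star at $v$ is $\kappa(k,0)$-flat. Apply Lemma~\ref{lem:flat}(d) to $f_v$. For a child $u$ we have $D_{*u}(f_v)=\E[(\delta_{vu}f_v)^2\mid\cF_{v-}]$. Further free slots exist only when $v$ is a leaf. They contribute zero, because $f_v$ then does not depend on $y_v$. Take expectations and sum over $v$.
\end{proof}

\section{Influences between holes: Proof of Lemma~\ref{lem:two}}\label{sec:influence}

From now on $r=20M$, and \emph{admissible} means $r$-admissible.

\subsection{The influence matrix}

If $(x,a)\notin F$ and $F+(x,a)$ is admissible, define $L_U(F;x,a)=\log\big(q\,\PP_{U,F}[y_x=a]\big)$. We claim that
\begin{equation}\label{eq:L}
|L_U(F;x,a)|\le C/q .
\end{equation}
Indeed, $F+(x,b)$ is $(r+1)$-admissible for every $b\notin F_x$. For distinct $b,b'\notin F_x$, exchange $b$ and $b'$ on the component of $x$. Unless $x$ is $(b,b')$-blocked, this turns a coloring respecting $F+(x,b)$ into one respecting $F+(x,b')$. By Lemma~\ref{lem:kempe}(c), the numbers $Z_U(F+(x,b))$ agree up to a factor $1+O(1/q)$. They are proportional to $\PP_{U,F}[y_x=b]$, and $|F_x|\le K$, so \eqref{eq:L} follows.

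A \emph{pattern} is a set $J$ of at most $r$ pins at distinct vertices. We write $w\in J$ when $J$ has a pin at $w$. Let $X_J$ indicate that $y_w=c$ for all $(w,c)\in J$. Suppose $F$ records a revealed initial segment and $J$ is a pattern on the remaining suffix. Then $F+J$ is admissible, and adding the pins one at a time gives
\begin{equation}\label{eq:pattern}
\E_{U,F}X_J=(1+O(1/q))\,q^{-|J|}\,\one[J\cap F=\emptyset].
\end{equation}

Let $\eps_U(x,z)$ be the maximum of $|L_U(F+(z,b);x,a)-L_U(F;x,a)|$ over all $F$ and all distinct pins $(x,a),(z,b)\notin F$ such that $F+(x,a)+(z,b)$ is admissible. Set it to zero if there is no such choice. For $x\ne z$ the difference equals
\begin{equation}\label{eq:ratio}
\log\frac{\PP_{U,F}[y_x=a,\ y_z=b]}{\PP_{U,F}[y_x=a]\ \PP_{U,F}[y_z=b]},
\end{equation}
so $\eps_U$ is symmetric. By \eqref{eq:L}, all its entries are at most $C/q$.

We use the following factorization twice. Let $v$ be first in $U$, with star $\pi$, and let $U'=U\setminus\{v\}$. Let $J$ be a pattern on $U'$, disjoint from $F$, with $F+J$ admissible on $U$. Put $I_{w,c}=\one[w\in\ch(v),\ \pi_w=c]$. Then
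\begin{equation}\label{eq:factor}
q^{|J|}\,\E_{U,F}[X_J\mid\pi]=R_J(\pi)\prod_{(w,c)\in J}(1-I_{w,c}),
\end{equation}
where $R_J=1+O(1/q)$ has Lipschitz vector $z\mapsto C\sum_{w\in J}\eps_{U'}(w,z)$, supported on $\ch(v)$.

To see this, first let $\pi$ avoid $J$. The left side of \eqref{eq:factor} is then the exponential of a sum of $|J|$ terms $L_{U'}$. To pass between two such stars, remove the pins on which they differ and then add the new ones. All intermediate sets are admissible, being subsets of admissible sets. This gives the Lipschitz bound on stars avoiding $J$. A real Lipschitz function on a subset of a pseudometric space extends to the whole space with the same Lipschitz constant and the same upper and lower bounds. Such an extension defines $R_J$ on all legal stars.

\begin{lemma}\label{lem:gamma}
The entrywise maximum $\Gamma=\max_U\eps_U$ satisfies $\|\Gamma\|\le Cq^{-1/2}$.
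\end{lemma}

\begin{proof}
Keep the notation $v,U'$, and let $\eps=\eps_{U'}$. Fix $F,(x,a),(z,b)$ as in \eqref{eq:ratio}, with $x\ne z$, and let $\nu$ be the law of the star at $v$. When $x\ne v$, write \eqref{eq:factor} for the single pin $(x,a)$ as $g_x=R_x-I_xR_x$, and do the same for $z$. Let $\one_v$ be the indicator vector of $\ch(v)$, let $P_v$ be the matrix of Lemma~\ref{lem:flat}(c) for $Z=\ch(v)$, and put
\[
S_v=P_v^{\mathsf T}P_v+\operatorname{diag}(\one_v)+q^{-1}\one_v\one_v^{\mathsf T}.
\]
This matrix is supported on $\ch(v)\times\ch(v)$, has norm at most $C$, and does not depend on $F$.

Suppose first that $x,z\ne v$. Given $\pi$, the quantity $q^2\PP[y_x=a,y_z=b\mid\pi]$ is within a factor $e^{\pm\eps(x,z)}$ of $g_xg_z$. Each of $\nu[g_x]$, $\nu[g_z]$ and $\nu[g_xg_z]$ is $1+O(1/q)$. So \eqref{eq:ratio} has absolute value at most $\eps(x,z)+C|\Cov(g_x,g_z)|$. Parts (a)--(c) of Lemma~\ref{lem:flat} give
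\begin{align*}
|\Cov(R_x,R_z)|&\le C\,(\eps S_v\eps)(x,z),\\
|\Cov(I_xR_x,R_z)|&\le\frac Cq\,\one_v(x)\Big(\eps(x,z)+\frac1q\sum_{w\in\ch(v)}\eps(w,z)\Big)\le\frac Cq\,(S_v\eps)(x,z),\\
|\Cov(I_xR_x,I_zR_z)|&\le\frac C{q^2}\,\one_v(x)\one_v(z).
\end{align*}
For the middle line, write the covariance as $\nu[I_xR_x(R_z-\nu[R_z])]$. Replacing $R_x$ by $1$ costs at most $C\nu[I_x]/q$ times the oscillation of $R_z$, and part (b) bounds what remains. Altogether, at off-diagonal entries within $U'$,
\begin{equation}\label{eq:rec1}
\eps_U\le\eps+C\eps S_v\eps+\frac Cq(S_v\eps+\eps S_v)+\frac C{q^2}\one_v\one_v^{\mathsf T}.
\end{equation}
If instead $x=v$, then \eqref{eq:ratio} equals $\log(\nu[g_z\mid\pi_*=a]/\nu[g_z])$. Parts (a) and (b) give
\begin{equation}\label{eq:rec2}
\eps_U(v,z)\le\frac Cq\,(A+A\eps)(v,z).
\end{equation}

Let $S=\sum_vS_v$. Every vertex has at most $K$ parents, so $\|S\|\le C$. Also $\sum_v\one_v\one_v^{\mathsf T}\le A^2$. Let $\Gamma_t=\max_{|U|\le t}\eps_U$. For an entry $(x,z)$ with $x<z$, apply \eqref{eq:rec1} repeatedly until $x$ is the first vertex, and then apply \eqref{eq:rec2}. With the bound on the diagonal, this yields
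\[
\Gamma_{t+1}\le\frac Cq\big(\mathrm{Id}+A+(A+S)\Gamma_t+\Gamma_t(A+S)\big)+\frac C{q^2}A^2+C\,\Gamma_tS\Gamma_t .
\]
Hence $\|\Gamma_{t+1}\|\le C_1\big(q^{-1/2}+q^{-1/2}\|\Gamma_t\|+\|\Gamma_t\|^2\big)$ for some $C_1=C_1(k,M)$. Since $\Gamma_0=0$, induction gives $\|\Gamma_t\|\le2C_1q^{-1/2}$ for all $t$ when $q$ is large.
\end{proof}

\subsection{Covariances with later holes}

\begin{lemma}\label{lem:sweep}
There are random variables $\lambda_{x,w}\ge0$, for $x<w$, with the following properties. If $\cG$ is $\cF_{x-}$ or $\cF_x^\circ$, and $J$ is a $\cG$-measurable pattern on vertices after $x$, then
\begin{equation}\label{eq:sweep}
|\Cov(f_x,X_J\mid\cG)|\le q^{-|J|}\sum_{w\in J}\E[\lambda_{x,w}\mid\cG].
\end{equation}
Moreover, $\Lambda_w=\sum_{x<w}\lambda_{x,w}$ satisfies $\sum_w\E\Lambda_w^2\le C\cV/q$.
\end{lemma}

\begin{proof}
It suffices to construct the variables for each of the two choices of $\cG$ and add them. Condition on $\cG$. The star at $x$ is then flat. Let $V_x=\Var(f_x\mid\cG)$. We may replace $X_J$ by its conditional expectation given $\cF_x$. This is either identically zero or $q^{-|J|}$ times the right side of \eqref{eq:factor}. Write that right side as
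\[
R_J-\sum_{(w,c)\in J}I_{w,c}+\zeta .
\]
Here $|\zeta|$ is at most $C/q$ times the sum of the indicators, plus $C$ times the sum of their pairwise products. So $\zeta$ has $L^2$ norm at most $C/q$, and it vanishes unless $J$ meets $\ch(x)$.

Let $(a_{x,z})_{z\in\ch(x)}$ be the vector of Lemma~\ref{lem:flat}(c) for $g=f_x$, so that $\sum_za_{x,z}^2\le CV_x$. For $w\in\ch(x)$ put
\[
b_{x,w}=\max_c|\Cov(f_x,I_{w,c}\mid\cG)|+\sqrt{V_x}/q,
\]
and let $b_{x,w}=0$ otherwise. For any choice of colors $c_w$, the Gram matrix of the functions $I_{w,c_w}$ has diagonal entries at most $C/q$ and other entries at most $C/q^2$. Its norm is at most $C/q$, and therefore $\sum_wb_{x,w}^2\le CV_x/q$. Inequality \eqref{eq:sweep} now holds with
\[
\lambda_{x,w}=C\Big(b_{x,w}+\sum_{z\in\ch(x)}a_{x,z}\Gamma(z,w)\Big).
\]
Each vertex has at most $K$ parents, so pointwise
\[
\sum_w\Lambda_w^2\le C\Big(\sum_{x,w}b_{x,w}^2+\|\Gamma\|^2\sum_{x,z}a_{x,z}^2\Big)\le\frac Cq\sum_xV_x .
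\]
Finally, $\sum_x\E V_x\le\cV$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:two}]
Let $\omega,\omega'$ be partners for the edge $vu$, with $\sigma(vu)=a$ and $y_v=b$ on $\omega$. Flipping $vu$ is a bijection from $\omega\cap\{y_u=b\}$ to $\omega'\cap\{y_u=a\}$. By \eqref{eq:pattern}, both events have conditional probability $(1+O(1/q))/q$. In particular,
\begin{equation}\label{eq:partner}
\PP(\omega)\le2\,\PP(\omega'),
\end{equation}
for atoms of $\cF_v$ and of $\cF_{u-}$ alike.

Now take atoms of $\cF_v$, and write $\E_\omega$ for expectation given $\omega$. The bijection gives
\[
\E_{\omega'}[f_{u-}\mid y_u=a]-\E_\omega[f_{u-}\mid y_u=b]=\E_\omega[\delta_{vu}f_{u-}\mid y_u=b].
\]
By \eqref{eq:pattern}, $\PP[y_u=b\mid\cF_{u-}]\le2\PP_\omega[y_u=b]$. So the square of the right side is at most $2\E_\omega(\delta_{vu}f_{u-})^2$. Expanding a covariance into martingale increments and applying \eqref{eq:sweep}, we also get
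\[
\big|\E_\omega[f_{u-}\mid y_u=b]-f_v(\omega)\big|
\le\frac{\sum_{v<x<u}\E_\omega\big|\Cov(f_x,\one[y_u=b]\mid\cF_{x-})\big|}{\PP_\omega[y_u=b]}
\le2\,\E_\omega\Lambda_u ,
\]
and likewise for $\omega'$. Thus
\[
(\delta_{vu}f_v(\omega))^2\le6\,\E_\omega(\delta_{vu}f_{u-})^2+12\,\E_\omega\Lambda_u^2+12\,\E_{\omega'}\Lambda_u^2 .
\]
Average using \eqref{eq:partner} and sum over edges. Each $u$ occurs at most $K$ times, so Lemma~\ref{lem:sweep} finishes the proof.
\end{proof}

\section{Fans and canonical paths: Proof of Lemma~\ref{lem:three}}\label{sec:fans}

Fix a parent $v$ of $u$ and partner atoms $\omega,\omega'$ of $\cF_{u-}$. Let $b$ be the value of $y_v$ on $\omega$. Every estimate proved for $\omega$ also holds for $\omega'$.

If $u$ is a leaf, then conditioning on $y_u$ does not change $\E_\omega f$, and flipping $vu$ does not change $f$. In that case $\delta_{vu}f_{u-}=0$. So assume that $u$ is inner. It has between $q-1-K$ and $q-2$ children.

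\subsection{Construction}

The \emph{nodes} are $u$, $v$ and the children of $u$. A state defines arcs on the nodes: for $t,t'\ne u$,
\[
t\to u\ \text{ if }y_t=y_u,\qquad\qquad t\to t'\ \text{ if }y_t=\sigma(ut').
\]
Each node has at most one outgoing arc, and $u$ has none. Say that $t'$ \emph{reaches} $t$ if a directed path with at most $2M+1$ arcs leads from $t'$ to $t$. Let $T(t)$ be the number of nodes that reach $t$, including $t$ itself. Let $\chi$ indicate that $v$ reaches $u$.

An \emph{$i$-fan} is a directed path
\[
w_{2i+1}\to\dots\to w_1\to u\qquad\text{with }w_{i+1}=v .
\]
To \emph{rotate} it, flip $uw_1,uw_2,\dots,uw_{2i+1}$ in this order. By induction on $l$, after $l$ flips the arcs include
\begin{equation}\label{eq:twopaths}
w_1\to\dots\to w_l\to u\qquad\text{and}\qquad w_{2i+1}\to\dots\to w_{l+1}\to u,
\end{equation}
so the next flip is possible. Only the middle flip changes the atom of $\cF_{u-}$. At the end the reversed sequence is an $i$-fan, and rotating it retraces our steps. Rotation is therefore a bijection between pairs (state in $\omega$, $i$-fan) and pairs (state in $\omega'$, $i$-fan).

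Let $\rho_i$ be the number of $i$-fans. Give each of them weight $1/i$, and set
\[
\rho=\sum_{i=2}^M\frac{\rho_i}i,\qquad
Y=\chi\,T(u)^2\sum_{t\to u}|\nabla_{ut}f|,\qquad
\Theta(\omega)=\frac{|\Cov_\omega(f,\rho)|+\E_\omega Y}{\E_\omega\rho}.
\]
We claim that
\begin{equation}\label{eq:route}
|\delta_{vu}f_{u-}(\omega)|\le\Theta(\omega)+\Theta(\omega').
\end{equation}
The bijection shows that $\PP(\omega)\E_\omega\rho=\PP(\omega')\E_{\omega'}\rho$. It also shows that
\[
\frac{\E_{\omega'}[f\rho]}{\E_{\omega'}\rho}-\frac{\E_\omega[f\rho]}{\E_\omega\rho}
\]
is the weighted average change in $f$ over a rotation. Telescope this change along the flips. Each of the first $i+1$ flips starts from a state in $\omega$ with $\chi=1$. Given that state, the two paths in \eqref{eq:twopaths} are determined by their first nodes. They in turn determine the fan, the step and the initial state. So at most $T(u)^2$ such flips start from any one state. The remaining flips are handled in the same way from $\omega'$, using the reversed rotation. Since $\E_\omega[f\rho]/\E_\omega\rho-f_{u-}(\omega)=\Cov_\omega(f,\rho)/\E_\omega\rho$, we obtain \eqref{eq:route}.

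\subsection{Counting fans}

Given $\cF_u$, prescribing the outgoing arc of a child amounts to prescribing its hole. The arc leaving $v$ is already known: it goes to $u$ if $y_u=b$, and otherwise to the child whose edge has color $b$. A \emph{candidate} is a sequence $(w_1,\dots,w_{2i+1})$ of distinct nodes other than $u$, with $2\le i\le M$, $w_{i+1}=v$ and $\sigma(uw_i)=b$. It is a fan exactly when $X_J=1$, for an $\cF_u$-measurable pattern $J$ with $2i$ pins.

The next lemma is the source of the factor $1/\eta$.

\begin{lemma}\label{lem:fans}
On $\omega$ we have $\E[\rho\mid\cF_u]=(1+O(1/q))\,\one[y_u\ne b]\,\eta/q$. Consequently $\E_\omega\rho=(1+O(1/q))\,\eta/q$. Moreover, $\E_\omega\rho^2\le(4q/\eta)(\E_\omega\rho)^2$.
\end{lemma}

\begin{proof}
If $y_u=b$ there is no candidate. Otherwise there are $(1+O(1/q))q^{2i-1}$ candidates for each $i$. Only $O(q^{2i-2})$ of them prescribe a hole color that is already used at the corresponding child. Indeed, for a child $w_l$ with $l\ne i$, the color is determined by $w_{l-1}$ (by $y_u$ if $l=1$), and at most $K+1$ children already see it, by Lemma~\ref{lem:order}(b). For $l=i$, at most $K$ choices of $w_{i-1}$ cause a conflict. The first two assertions now follow from \eqref{eq:pattern}.

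Following arcs from $v$ is deterministic. Hence $\rho_i\rho_{i'}=0$ for $i\ne i'$, and any two $i$-fans share $w_1,\dots,w_i$. Beyond $v$ they agree on $j$ nodes, for some $0\le j\le i$, and are then disjoint. For each $j$ there are at most $q^{3i-j-1}$ such pairs of candidates, and each pair prescribes $3i-j$ holes. By \eqref{eq:pattern}, $\E_\omega\rho_i^2\le2(i+1)/q$. Therefore
\[
\E_\omega\rho^2\le\sum_{i=2}^M\frac{2(i+1)}{i^2q}\le\frac{3\eta}q .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:moments}
For every node $t$,
\[
\E_\omega T(t)^6\le C,\qquad \E_\omega[\chi\,T(t)^6]\le\frac Cq,\qquad
\E_\omega\Big[\chi\,T(u)^4\sum_{t'\to u}\vartheta_{ut'}\Big]\le\frac Cq .
\]
\end{lemma}

\begin{proof}
Let $J$ be a pattern on at most $2M$ children. We first show that
\begin{equation}\label{eq:moment}
\E[X_J\,T(t)^6\mid\cF_u]\le Cq^{-|J|}.
\end{equation}
The quantity $T(t)^6$ counts six-tuples of directed paths that end at $t$ and have at most $2M+1$ arcs. Classify tuples by their lengths, by which positions hold equal nodes, and by the positions of $t,u,v$ and of each vertex of $J$. There are $O(1)$ classes. A class with $l$ further nodes has at most $q^l$ members. Each member prescribes the holes at those $l$ nodes, so it occurs together with $X_J=1$ with probability at most $2q^{-|J|-l}$. Here \eqref{eq:pattern} applies because $|J|+l\le r$. This proves \eqref{eq:moment}, and $J=\emptyset$ gives the first bound.

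Next, $\chi\le\one[y_u=b]+\sum_JX_J$, where $J$ runs over the patterns describing a path with at most $2M$ arcs from the child with edge color $b$ to $u$. At most $q^{l-1}$ of these have $l$ pins. Since $\PP_\omega[y_u=b]\le2/q$, the second bound follows from \eqref{eq:moment}.

For the third bound, repeat this count with five paths, the last being the single arc $t'\to u$. Suppose $t'$ is a child. Each term of the count is then given by a pattern $J'$ containing a pin at $t'$, and it suffices to show $\E[\vartheta_{ut'}\mid\cF_u,X_{J'}=1]\le C$. We may assume $ut'\in E$. The set $H_u$ is known. The set $H_{t'}$ consists of $y_{t'}$ and the colors of the $s_{t'}-1$ padding edges at $t'$. At most $K$ of these edges are revealed. By Lemma~\ref{lem:kempe}(b), each of the others takes any given color with conditional probability at most $2/q$. So $|H_u\cap H_{t'}|$ has conditional mean at most $K+1+2s_us_{t'}/q$, as required.

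If $t'=v$, then $y_u=b$. The same argument, with $H_v$ known, gives $\E_\omega[\vartheta_{uv}\mid y_u=b]\le C$. As $\vartheta_{uv}$ is $\cF_u$-measurable, \eqref{eq:moment} with $J=\emptyset$ bounds this contribution by $C/q$.
\end{proof}

\subsection{Analysis of congestion and covariance}

We bound the two parts of $\Theta(\omega)$. For the congestion part, Cauchy--Schwarz and Lemmas~\ref{lem:fans} and~\ref{lem:moments} give
\begin{equation}\label{eq:t1}
\Big(\frac{\E_\omega Y}{\E_\omega\rho}\Big)^2\le Cq\sum_{t\in\ch(u)\cup\{v\}}\E_\omega\big[(\nabla_{ut}f)^2/\vartheta_{ut}\big].
\end{equation}
For the covariance, reveal the stars in order. At each child of $u$, reveal the hole before the rest of the star. The martingale expansion gives $\Cov_\omega(f,\rho)=c_1+c_2+c_3$. Here $c_1$ comes from the star at $u$, $c_2$ from the holes at the children of $u$, and $c_3$ from all other steps.

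By Lemma~\ref{lem:fans}, $\E[\rho\mid\cF_u]/\E_\omega\rho$ has variance $O(1/q)$. Thus
\begin{equation}\label{eq:t2}
\Big(\frac{c_1}{\E_\omega\rho}\Big)^2\le\frac Cq\,\E_\omega(f_u-f_{u-})^2 .
\end{equation}
The martingale increments of $\rho$ are orthogonal, so Cauchy--Schwarz and Lemma~\ref{lem:fans} give
\begin{equation}\label{eq:t3}
\Big(\frac{c_2}{\E_\omega\rho}\Big)^2\le\frac{4q}\eta\sum_{w\in\ch(u)}\E_\omega(f_w^\circ-f_{w-})^2 .
\end{equation}

It remains to bound $c_3=\sum_{x>u}\E_\omega\Cov(f_x,\rho\mid\cG_x)$, where $\cG_x=\cF_x^\circ$ for $x\in\ch(u)$ and $\cG_x=\cF_{x-}$ otherwise. Split the pattern $J$ of a candidate into the pins $J_{\le x}$ at vertices up to $x$ and the remaining pins $J_{>x}$. The factor $X_{J_{\le x}}$ is $\cG_x$-measurable, so \eqref{eq:sweep} can be applied to $J_{>x}$. For $w\in J_{>x}$,
\[
X_{J_{\le x}}\,q^{-|J_{>x}|}\le\frac1q\,W_{J,w},\qquad\text{where}\quad
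W_{J,w}=\prod_{(t,c)\in J,\ t\ne w}\Big(\one[y_t=c]+\frac1q\Big).
\]
Let $W_w$ be the sum of $W_{J,w}$ over all candidates containing $w$. It does not depend on $x$, so summing over $x$ gives
\begin{equation}\label{eq:c3}
|c_3|\le\frac1q\,\E_\omega\sum_{w\in\ch(u)}W_w\Lambda_w .
\end{equation}

We claim that $\E_\omega\sum_wW_w^2\le C$. Let $Q_0(t,t')=\one[t\to t']$, let $Q$ be obtained by adding $1/q$ to every entry of $Q_0$, and let $Q^*=\sum_{l=0}^{2M+1}Q^l$. There are at most $q$ nodes, so the row sums of $Q$ are at most $2$ and those of $Q^*$ are at most $C$. Expand $Q^l$ according to the last step that uses an added $1/q$. This gives
\[
Q^*(t,t')\le C\big(\one[t\text{ reaches }t']+T(t')/q\big),\qquad\text{and so}\qquad\sum_tQ^*(t,t')\le C\,T(t').
\]
The number $W_{J,w}$ is at most the product of the entries of $Q$ along the candidate, with the arc leaving $w$ omitted. Cut the candidate at that arc and also at $v$. If $w$ lies between $v$ and $u$, the pieces are a path ending at $v$, a path from $v$ to $w$, and a path ending at $u$. Otherwise they are a path ending at $w$, a path ending at $v$, and a path from $v$ to $u$. The pieces determine the candidate, so
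\[
W_w\le C\,T(v)\big(Q^*(v,w)\,T(u)+T(w)\,Q^*(v,u)\big).
\]
It follows that
\[
\sum_wW_w^2\le C\,T(v)^2T(u)^2+C\,T(v)^2\Big(\chi+\frac{T(u)^2}{q^2}\Big)\sum_{w\in\ch(u)}T(w)^2 .
\]
Lemma~\ref{lem:moments} and the inequality of arithmetic and geometric means prove the claim. By \eqref{eq:c3} and Cauchy--Schwarz,
\begin{equation}\label{eq:t4}
\Big(\frac{c_3}{\E_\omega\rho}\Big)^2\le C\sum_{w\in\ch(u)}\E_\omega\Lambda_w^2 .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:three}]
By \eqref{eq:route} and \eqref{eq:partner}, $\E(\delta_{vu}f_{u-})^2\le6\sum_\omega\PP(\omega)\Theta(\omega)^2$, where the sum is over atoms that have a partner. Also, $\Theta(\omega)^2$ is at most four times the sum of the right sides of \eqref{eq:t1}, \eqref{eq:t2}, \eqref{eq:t3} and \eqref{eq:t4}. Now sum over the pairs $(v,u)$. Each edge occurs at most $K+1$ times in \eqref{eq:t1}. Each $u$ occurs at most $K$ times in \eqref{eq:t2}. Each $w$ occurs at most $K^2$ times in \eqref{eq:t3} and \eqref{eq:t4}. With Lemma~\ref{lem:sweep} we get
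\[
\cA'\le Cq\cD+\frac{96K^2}{\eta}\,q\cB+\frac Cq\cV .\qedhere
\]
\end{proof}

\section{Open problems}

\begin{enumerate}
\item For fixed $q$, is the mixing time $O(n\log n)$ under the hypotheses of Theorem~\ref{thm:main}? Our bounds on $\rho$ are second-moment bounds and do not directly control entropy.
\item Does every $j$-degenerate graph of sufficiently large maximum degree have relaxation time $O_q(n)$ for $q\ge\Delta+j$? By Theorem~\ref{thm:frozen}, this range would be best possible.
\item What is the least valid $q_0$ for planar graphs?
\end{enumerate}

\appendix

\section{Lower bounds and frozen colorings}\label{app:lower}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:main}]
As in~\cite{CCFV}, we test with the color of one edge. Choose $uv\in E$ with $s_us_v=\theta$, and let $g=\one[\sigma(uv)=1]$. By symmetry of the colors, $\Var_\mu g\ge1/(2q)$, and the Dirichlet form of $g$ is $p/q$, where $p$ is the stationary probability that one step changes the color of $uv$. Hence $\Trel\ge1/(2p)$. By \eqref{eq:pattern} with nothing revealed,
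\[
\mu\big[|H_u\cap H_v|\big]=s_us_v\,\PP[y_u=y_v]\le2\theta/q .
\]
So $p\le m^{-1}\min\{1,2\theta/q\}$ for the heat-bath chain, and $p\le2\theta/(mq^2)$ for the Metropolis chain.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:frozen}]
Let $q=\Delta+j-1$. Take as vertices all subsets of $[q]$ of size $j-1$ or $j$. Join a $(j-1)$-set $X$ to $X\cup\{c\}$ for each $c\notin X$, and give this edge color $c$. The smaller sets have degree $\Delta$ and the larger sets have degree $j$. The graph is bipartite with these two sides, so it is $j$-degenerate and has maximum degree $\Delta$. The coloring is proper. The colors missing at $X$ are the elements of $X$, and all of them appear at $X\cup\{c\}$. Hence no edge can be recolored. Permuting the colors gives other proper colorings, so the chain is not ergodic.
\end{proof}

\section{Flat distributions: Proof of Lemma~\ref{lem:flat}}\label{app:flat}

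In this appendix constants depend only on $\kappa$. Fix a slot $z$ and write $\nu_c=\nu(\,\cdot\mid\pi_z=c)$.

\subsection{Marginals and Lipschitz functions}

From a legal $\pi$, all but at most $2\kappa$ of the transpositions involving $z$ are legal. From a bijection with $\pi_z\ne c$, only one of them puts $c$ in slot $z$. Double counting gives
\[
\nu(\pi_z=c)\le\frac{1+\kappa/N}{N-1-2\kappa}.
\]
The same bound, with $N-1$ in place of $N$, holds after conditioning on another slot.

Let $c\ne c'$ be allowed at $z$. Let $\bar\pi$ be $\pi$ with these two colors exchanged, and let $\cL$ be the event that $\bar\pi$ is legal. Under $\nu_c$, the event $\cL$ fails exactly when $c'$ lies in one of the at most $\kappa$ slots that forbid $c$. So $\nu_c(\cL)=1-O(1/N)$, and likewise for $c'$. The exchange is a bijection from $\{\pi_z=c\}\cap\cL$ to $\{\pi_z=c'\}\cap\cL$, and it changes probabilities by a factor $1+O(1/N)$. This proves (a). It also shows that
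\begin{equation}\label{eq:exchange}
\text{the image of $\nu_c(\,\cdot\mid\cL)$ has density $1+O(1/N)$ with respect to $\nu_{c'}(\,\cdot\mid\cL)$.}
\end{equation}

Consequently $\pi\sim\nu_c$ and $\pi'\sim\nu_{c'}$ can be coupled so that $\pi'=\bar\pi$ except with probability $O(1/N)$. The bijections $\pi$ and $\bar\pi$ differ at $z$ and at one other slot, which is any given slot with probability $O(1/N)$. This proves (b). After increasing $C$, part (b) holds trivially for $N<N_0$ too.

For (c), write $Z=\{1,\dots,d\}$ and reveal these slots in order. Let $\partial_tg$ be the $t$-th martingale increment of $g$. At least $d-t+1$ slots remain before step $t$, so (b) gives
\[
|\partial_th|\le(P\mathbf h)_t:=h_t+\frac C{d-t+1}\sum_{t'\ge t}h_{t'} .
\]
Hardy's inequality says that the map from a sequence to its running averages has norm at most $2$ on $\ell^2$. Thus $\|P\|\le1+2C$. Since $h$ depends only on the slots in $Z$, we have $\Cov(g,h)=\sum_t\nu[\partial_tg\,\partial_th]$. Both assertions follow, with $\mathbf a=P^{\mathsf T}\big(\|\partial_tg\|_{L^2(\nu)}\big)_t$.

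\subsection{The Poincar\'e inequality on a star}

We prove (d) in four steps.

\paragraph{One slot.}
By \eqref{eq:exchange}, $\nu_c[g(\bar\pi)\mid\cL]$ differs from $\nu_{c'}[g\mid\cL]$ by at most $\frac CN(\Var_{\nu_{c'}}g)^{1/2}$. It differs from $\nu_c[g\mid\cL]$ by at most $C\nu_c[(g(\bar\pi)-g(\pi))^2;\cL]^{1/2}$. The description of $\cL$ and Cauchy--Schwarz give
\[
\big(\nu_c[g\mid\cL]-\nu_c[g]\big)^2\le\frac CN\sum_{z'\text{ forbids }c}\nu_c\big[(g-\nu_c[g])^2\,;\ \pi_{z'}=c'\big].
\]
Summed over $c'$, this is at most $\frac CN\Var_{\nu_c}g$. Combine these bounds to estimate $(\nu_c[g]-\nu_{c'}[g])^2$, and average over $c,c'$ using (a). The result is
\begin{equation}\label{eq:slot}
\Var\big(\nu[g\mid\pi_z]\big)\le\frac CN\sum_{z'\ne z}D_{zz'}(g)+\frac C{N^2}\,\nu\big[\Var(g\mid\pi_z)\big].
\end{equation}

\paragraph{Connectivity.}
Let $\pi\ne\pi'$ be legal. We show that legal transpositions can increase the number of cycles of $\pi^{-1}\pi'$. Take a nontrivial cycle $z_1,\dots,z_l$, so that $\pi'_{z_i}=\pi_{z_{i+1}}$ cyclically. If $l>2\kappa+1$, some transposition of $z_1$ with another slot of the cycle is legal, and it splits the cycle. Otherwise, for large $N$, there is a slot $z_0$ outside the cycle that allows $\pi_{z_1}$ and whose color is allowed at every $z_i$. The transpositions
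\[
(z_0z_1),\ (z_1z_2),\ \dots,\ (z_{l-1}z_l),\ (z_lz_0)
\]
are then legal in turn. They make $\pi$ agree with $\pi'$ on the cycle and change nothing else. So the legal bijections are connected by transpositions.

\paragraph{All transpositions.}
Let $\gamma_N$ be the least constant such that $\Var g\le\frac{\gamma_N}N\sum_{z\ne z'}D_{zz'}(g)$ for all $\kappa$-flat distributions on $N$ slots. Connectivity and flatness show that $\gamma_N$ is finite for each large $N$. Split $\Var g$ by conditioning on $\pi_z$, apply \eqref{eq:slot}, and average over $z$. For large $N$ this gives
\[
\gamma_N\le\Big(1+\frac C{N^2}\Big)\frac{N-2}{N-1}\,\gamma_{N-1}+\frac CN\le\Big(1-\frac1{2N}\Big)\gamma_{N-1}+\frac CN .
\]
Thus $\gamma_N\le\max\{\gamma_{N-1},2C\}$, and $\gamma_N$ is bounded for $N\ge N_0$.

\paragraph{Transpositions through $*$.}
Let $(zz')$ be legal at $\pi$, with $z,z'\ne*$. At least $N/2$ slots $t\notin\{*,z,z'\}$ allow $\pi_*$ and hold a color allowed at $z$. For each of them, the legal sequence
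\[
(*\,t),\ (*\,z),\ (*\,z'),\ (*\,z),\ (*\,t)
\]
performs $(zz')$. For fixed $z,z',t$, each intermediate bijection determines $\pi$ and has probability comparable to $\nu(\pi)$. Apply Cauchy--Schwarz along the five steps, average over $t$, and sum over $z,z'$. This gives
\[
\sum_{z\ne z'}D_{zz'}(g)\le CN\sum_{z\ne*}D_{*z}(g).
\]
Hence $\Var g\le C\sum_{z\ne*}D_{*z}(g)$. Inequality \eqref{eq:slot} with $z=*$ gives the remaining part of (d). \qed

\end{document}
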